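\documentclass[pra,amsfonts,amsmath,amssymb,onecolumn]{revtex4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Gu}{\Gamma_{\uparrow}}
\newcommand{\Gd}{\Gamma_{\downarrow}}
\newcommand{\EB}{\mathrm{EB}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Optimal law of noise-induced disentanglement in $N$-atomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, up to an additive constant, the largest entanglement depth that $N$ atoms can retain in independent thermal baths during an initial time interval independent of $N$, and we find its linear growth in $N$ within a factor $1.39$ at all later times. This gives the exact asymptotics of the longest lifetime of genuine $N$-atom entanglement. We also show that the longest time of complete disentanglement falls short of the entanglement breaking time by an amount of order exactly $1/N$.
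\end{abstract}
\maketitle

\section{Introduction}

A state of two atoms is either separable or entangled \cite{Werner}, and local noise can move it from the second class to the first in finite time \cite{YE,JJ}. For many atoms this transition is replaced by a sequence of transitions, in which the groups of mutually entangled atoms become smaller and smaller. The size of the largest such group is the \textit{depth of entanglement} \cite{SM,GTB}. To know what noise permits, one has to know how much depth can survive when the initial state is chosen in the best possible way.

We study this question for two-level atoms in independent thermal baths. Jak\'obczyk and Jamr\'oz \cite{JJ} proved that at infinite temperature every state of two atoms becomes separable in finite time. The longest two-atom lifetime was later found for general local noise \cite{FRZ,FFK}. For larger $N$, precise results concern special initial states, mainly GHZ and graph states \cite{SK,HDB,Aolita,HX}, and the exact depth of noisy GHZ states was obtained recently \cite{Lyu}. Two earlier results on arbitrary initial states are closest to ours. Filippov, Melnikov and Ziman \cite{FMZ} gave sufficient conditions for the loss of various types of entanglement. They showed that depolarizing noise whose strength vanishes as $N\to\infty$ destroys all genuine $N$-partite entanglement. It is also known that a qubit channel which disentangles every state of every number of qubits is entanglement breaking \cite{CMW} (see also \cite{MZ,MRW}). We know of no earlier matching bounds on the optimal depth, nor of a sharp rate in the last statement.

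Let $d_N$ be the largest depth at time $t$ over all initial states. At infinite temperature and dissipation rate $\Gamma$, our main result is
\begin{equation}
d_N=N\,\frac{1-\sinh\Gamma t}{\cosh\Gamma t}+O(1),\qquad 0\le\Gamma t\le\frac18 .
\label{main}
\end{equation}
The error is uniform in $t$, and almost all pure states are optimal to this accuracy. At later times the depth remains proportional to $N$ until the one-atom evolution breaks entanglement, at $\sinh\Gamma t_{\EB}=1$. We also show that the longest lifetime of genuine $N$-atom entanglement is $1/(N\Gamma)+O(N^{-2})$. The longest time of complete disentanglement is $t_{\EB}-\Theta(1/N)$. After an explicit change of the time variable, the formulas for the optimal depth and lifetimes hold at every positive temperature.

\section{Time evolution in thermal baths}

\subsection{One atom}

Each atom obeys the master equation
\begin{equation}
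\frac{d\rho}{dt}=\Gu\Big(\sigma_+\rho\sigma_--\tfrac12\{\sigma_-\sigma_+,\rho\}\Big)
+\Gd\Big(\sigma_-\rho\sigma_+-\tfrac12\{\sigma_+\sigma_-,\rho\}\Big)
\end{equation}
with $\Gu,\Gd>0$. The model of Ref.~\cite{JJ} has $\Gu=\Gd=\Gamma$. Put $\gamma=\Gu+\Gd$, $\eta=e^{-\gamma t}$, $\pi_1=\Gu/\gamma$ and $\pi_0=\Gd/\gamma$. The solution $T_t$ multiplies the coherences by $\sqrt\eta$. It acts on the populations by the matrix
$$
P_{ab}=\eta\,\delta_{ab}+(1-\eta)\pi_a,\qquad \det P=\eta .
$$

As in the two-atom problem \cite{FFK}, the temperature can be removed by filtering. For $t>0$ consider $\rho\mapsto A\,T_t(B\rho B)A$ with $A=\mathrm{diag}(a,a^{-1})$ and $B=\mathrm{diag}(b,b^{-1})$. The coherence factor and the products $P_{00}P_{11}$ and $P_{01}P_{10}$ are unchanged. We choose $a,b>0$ so that the two diagonal entries become equal, and so do the two off-diagonal ones. Since $\det P=\eta$, they become $\sqrt\eta\cosh\tau$ and $\sqrt\eta\sinh\tau$, where
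\begin{equation}
\sinh\tau=\frac{2\sqrt{\Gu\Gd}}{\gamma}\,\sinh\frac{\gamma t}{2}.
\label{tau}
\end{equation}
At infinite temperature $\tau=\Gamma t$ and no filter is needed.

Denote the Pauli matrices by $X,Y,Z$, and conjugation by them by $\cX,\cY,\cZ$. The filtered map is a positive multiple of
\begin{equation}
\Lambda=F\,(\id+u\cX+u\cY+v\cZ),\qquad r=2u+v,\qquad F=\frac1{1+r},
\label{Lam}
\end{equation}
with
\begin{equation}
u=\tanh\frac\tau2,\qquad v=u^2,\qquad F=\frac{(1+e^{-\tau})^2}{4}.
\label{thermal}
\end{equation}

A map is \textit{entanglement breaking} (EB) if it has the form $\rho\mapsto\sum_j\tr(M_j\rho)\,\omega_j$ with positive operators $M_j,\omega_j$ \cite{HSR}. We do not require it to preserve the trace. Put $\cD(\rho)=(\tr\rho)\I=\frac12(\id+\cX+\cY+\cZ)(\rho)$. We use two standard facts.\\[2mm]
\textbf{(i)} A nonnegative combination of $\id,\cX,\cY,\cZ$ is EB if and only if no coefficient exceeds half of their sum \cite{Ruskai}.\\[2mm]
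\textbf{(ii)} The map $\id^{\otimes k}+\cD^{\otimes k}$ on $k$ atoms is EB. Indeed, $\rho+(\tr\rho)\I$ is proportional to the uniform average of $\bra\phi\rho\ket\phi\,\ket\phi\bra\phi$ over unit vectors $\phi$.\\[2mm]
By (i), the thermal map is EB exactly when $F\le1/2$, that is, for $\tau\ge\tau_{\EB}=\ln(1+\sqrt2)$. From then on every output is fully separable. We therefore assume $r<1$. The proofs below apply to all maps (\ref{Lam}) with $0<v\le u$ and $r<1$, and we give them in this generality.

\subsection{$N$ independent atoms}

The system evolves by $T_t^{\otimes N}$. We shall decompose such tensor powers by means of polynomials. Fix one-atom maps $\cA,\cB$. To a polynomial $Q(z)=\sum_{j\le N}Q_jz^j$ associate the map
\begin{equation}
\sum_jQ_j\,\mathrm{Sym}\big(\cB^{\otimes j}\otimes\cA^{\otimes(N-j)}\big),
\label{sym}
\end{equation}
where $\mathrm{Sym}$ is the average over permutations of the atoms. Then $(1+\theta z)^N$ corresponds to $(\cA+\theta\cB)^{\otimes N}$. Factors $z$, $1+z$ and $1+z^k$ correspond to $\cB$, $\cA+\cB$ and $\cA^{\otimes k}+\cB^{\otimes k}$ acting on disjoint groups of atoms, with $\cA$ on the atoms left over.

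For $0\le n\le N$, every such polynomial has a unique expansion
\begin{equation}
Q(z)=\sum_{a\le n}c_a\,z^a(1+z)^{n-a}+\sum_{a>n}Q_a\,z^a .
\label{exp}
\end{equation}
The substitution $z=y/(1-y)$ shows that, for $a\le n$,
\begin{equation}
c_a=\text{coefficient of }y^a\text{ in }(1-y)^n\,Q\Big(\frac y{1-y}\Big).
\label{ca}
\end{equation}
Call $Q$ \textit{$n$-positive} if all coefficients in (\ref{exp}) are nonnegative. Suppose that $\cB$ and $\cA+\cB$ are EB. Then an $n$-positive polynomial corresponds to a nonnegative combination of product maps, each of which acts by one-atom EB maps on at least $n$ atoms and by $\cA$ on the others.

\begin{lemma}\label{split}
For $0\le\theta\le1$, the polynomial $(1+\theta z)^N$ is $n$-positive with $n=\lfloor N\theta\rfloor$.
\end{lemma}

\noindent\textit{Proof.} The coefficients $Q_a$ are nonnegative. The series in (\ref{ca}) is
$$
(1-y)^{n-N}\big(1-(1-\theta)y\big)^N=\exp\sum_{k\ge1}\frac{N-n-N(1-\theta)^k}{k}\,y^k .
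$$
All coefficients in the exponent are nonnegative, because $N-n\ge N(1-\theta)$. \qed

\section{Entanglement in $N$-atomic systems}

\subsection{Depth of entanglement}

A pure state has depth at most $K$ if it is a product over groups of at most $K$ atoms. The depth $d(\rho)$ of a mixed state is the least $K$ for which $\rho$ is a mixture of such pure states. Different members of the mixture may use different groups. Thus $d=1$ means full separability, and $d=N$ means genuine $N$-atom entanglement. We define
\begin{equation}
d_N=\max_\rho\,d\big(\Lambda^{\otimes N}\rho\big).
\end{equation}
Products of one-atom completely positive maps, followed by normalization, do not increase the depth. Hence invertible one-atom filters preserve it. For the parameters (\ref{tau}) and (\ref{thermal}), $d_N$ is therefore also the maximum of $d(T_t^{\otimes N}\rho)$, and it does not increase with time.

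If an EB map acts on a group of atoms, the output is a mixture of states in which that group is in a product with all the others. This is the source of our upper bounds. Put
\begin{equation}
f=\frac{1-r}{1+v}.
\end{equation}

\begin{theorem}\label{depth}
There are absolute constants $N_0$ and $\alpha>0$ such that the following holds for every map (\ref{Lam}) with $0<v\le u$ and $r<1$.\\[1mm]
\textbf{(a)} For every $N$, $d_N\le\lceil N(1-r)\rceil$.\\[1mm]
\textbf{(b)} For every $N$, $d_N<Nf+4$, provided $v\le1/7$.\\[1mm]
\textbf{(c)} For $N\ge N_0$, $d_N\ge N\log_2(2F)-2\log_2N$.\\[1mm]
\textbf{(d)} For $N\ge N_0$, $d_N\ge Nf-e^{-\alpha N}$, provided $v\le1/256$ and $F(1+v)\ge8/9$.\\[1mm]
With probability tending to one as $N\to\infty$, a uniformly random pure input of $\Lambda^{\otimes N}$ attains the lower bounds (c) and (d) for all these maps simultaneously.
\end{theorem}

For the thermal parameters (\ref{thermal}),
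$$
f=\frac{1-\sinh\tau}{\cosh\tau},\qquad v\le\frac{\tau^2}{4},\qquad F(1+v)=\frac{1+e^{-2\tau}}2 .
$$
So (b) applies for $\tau\le3/4$. Since $e^{-1/4}>7/9$, (d) applies for $\tau\le1/8$. Together they give
\begin{equation}
-e^{-\alpha N}\le d_N-N\,\frac{1-\sinh\tau}{\cosh\tau}<4,\qquad 0<\tau\le\frac18,\quad N\ge N_0,
\label{law}
\end{equation}
which proves (\ref{main}). For every $\tau<\tau_{\EB}$, the coefficients of $N$ in (a) and (c) are positive. Their ratio is at most $2\ln2<1.39$, because $1-r=2\big(1-\frac1{2F}\big)\le2\ln(2F)$.

\subsection{Evolution of arbitrary states}

\noindent\textit{Proof of (a).} Take $\cA=\id$ and $\cB=(u\cX+u\cY+v\cZ)/r$. By (i), both $\cB$ and $\cA+\cB$ are EB. Since $\Lambda=F(\cA+r\cB)$, Lemma~\ref{split} shows that every output is a mixture of states in which at least $\lfloor Nr\rfloor$ individual atoms are split off. The remaining group has at most $\lceil N(1-r)\rceil$ atoms. \qed\\[2mm]

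The bound (a) has the wrong slope in $N$. To reach $f$ we must also split off groups that are entangled internally. We do this first for isotropic noise.

\begin{lemma}\label{iso}
Let $0<c\le1/3$ and $\delta=(1-c)/(1+c)$. For every $N$, all outputs of $(\id+c\cD)^{\otimes N}$ have depth at most $\lceil(N+1)\delta\rceil+1$.
\end{lemma}

\noindent\textit{Proof.} Put $M=\lceil(N+1)\delta\rceil$ and $n=N-1-M$. If $n\le0$ there is nothing to prove, so let $n\ge1$. Since $\delta\ge1/2$, we have $n<M+1$. Use (\ref{sym}) with $\cA=\id$ and $\cB=\cD$. Both $\cD$ and $\id+\cD$ are EB. With $w_k=\binom Nkc^k(1-c)^{N-k}$,
\begin{equation}
(1+cz)^N=\sum_{k=0}^Nw_k(1+z)^k=\sum_{k<n}w_k(1+z)^k(1+z^{n-k})+Q(z),
\end{equation}
where
$$
Q(z)=\sum_{k\ge n}w_k(1+z)^k-\sum_{k<n}w_k(1+z)^kz^{n-k}.
$$
By (ii), the term $(1+z)^k(1+z^{n-k})$ splits off $k$ single atoms and one group of $n-k$ atoms. It leaves $M+1$ atoms, so its outputs have depth at most $M+1$. It remains to show that $Q$ is $n$-positive.

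The subtracted sum has degree $n$, so $Q_a\ge0$ for $a>n$. By (\ref{ca}), $c_0=\sum_{k\ge n}w_k\geq 0$, and for $1\le a\le n$
$$
c_a=s_a-w_{n-a},\qquad s_a=\sum_{i=0}^M\binom{i+a}{a}w_{n+1+i}.
$$
Let $\xi=c/(1-c)$, and let $\mathrm B$ be Euler's beta function. Writing out the factorials gives
$$
\binom{i+a}{a}\frac{w_{n+1+i}}{w_{n-a}}=\binom Mi\,\xi^{i+a+1}\,\frac{\mathrm B(i+a+1,\,n-a+1)}{\mathrm B(a+1,\,M+1)}.
$$
We sum over $i$ under the beta integral and then substitute $p=x/(\xi+x)$. Since $n+2+M=N+1$, this yields
\begin{equation}
\begin{split}
\mathrm B(a+1,M+1)\,\frac{s_a}{w_{n-a}}
&=\xi^{a+1}\int_0^1p^a(1-p)^{n-a}(1+\xi p)^M\,dp\\
&=\int_0^\infty x^a\,\frac{(1+x/c)^M}{(1+x/\xi)^{N+1}}\,dx .
\end{split}
\label{beta}
\end{equation}
We claim that
\begin{equation}
\frac{(1+x/c)^M}{(1+x/\xi)^{N+1}}\ge(1-x)^M,\qquad 0\le x<1.
\label{point}
\end{equation}
Both sides equal $1$ at $x=0$. The logarithmic derivative of their ratio is
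$$
\frac{M(1+c)}{c+(1-c)x-x^2}-\frac{(N+1)(1-c)}{c+(1-c)x}.
$$
The first denominator equals $(c+x)(1-x)$, so it is positive, and it does not exceed the second. Moreover $M(1+c)\ge(N+1)(1-c)$. The derivative is thus nonnegative, which proves (\ref{point}).

Hence the last integral in (\ref{beta}) is at least $\int_0^1x^a(1-x)^Mdx=\mathrm B(a+1,M+1)$. This gives $c_a\ge0$. \qed\\[2mm]

\noindent\textit{Proof of (b).} Write $\Lambda=F(\cA+\theta\cB)$ with
$$
\cA=\id+v(\cX+\cY+\cZ),\qquad \cB=\frac{1-3v}2(\cX+\cY),\qquad \theta=\frac{2(u-v)}{1-3v}.
$$
Here $\theta\ge0$ and $1-\theta=(1-r)/(1-3v)>0$. The coefficients of $\cA+\cB$ are $1,\frac{1-v}2,\frac{1-v}2,v$. So $\cB$ and $\cA+\cB$ are EB by (i). By Lemma~\ref{split}, every output is a mixture of states in which all but $N'<N(1-\theta)+1$ atoms are individually split off. The state of the remaining $N'$ atoms is an output of $\cA^{\otimes N'}$.

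Now $\cA=(1-v)(\id+c\cD)$ with $c=2v/(1-v)$. The assumption $v\le1/7$ means $c\le1/3$, and $\delta=(1-3v)/(1+v)$. By Lemma~\ref{iso}, the depth is less than
$$
(N'+1)\delta+2<N(1-\theta)\delta+2\delta+2\le Nf+4 .
$$
This proves (b). \qed

\subsection{Evolution of typical pure states}

A \textit{Pauli string} is a tensor product of $N$ factors from $\{\I,X,Y,Z\}$. Call a unit vector $\psi$ \textit{typical} if
\begin{align}
|\bra\psi E\ket\psi|^2&\le4N\,2^{-N}&&\text{for all Pauli strings }E\ne\I,\label{T1}\\
|\langle\phi|\psi\rangle|^2&\le N^2\,2^{K-N}&&\text{for }1\le K\le N\text{ and all pure }\phi\text{ of depth}\le K.\label{T2}
\end{align}
The next lemma uses standard concentration and net arguments (compare \cite{GFE} for $K=1$).

\begin{lemma}
A uniformly random unit vector is typical with probability tending to one.
\end{lemma}

\noindent\textit{Proof.} Represent $\psi$ as a normalized complex Gaussian vector. For $E\ne\I$ we have $\bra\psi E\ket\psi=(G_+-G_-)/(G_++G_-)$, where $G_\pm$ are independent gamma variables of shape $2^{N-1}$. Apply the exponential Markov inequality to $(1-\epsilon)G_+-(1+\epsilon)G_-$, with parameter $\epsilon/(1-\epsilon^2)$. It gives
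$$
\Pr\big(\bra\psi E\ket\psi>\epsilon\big)\le(1-\epsilon^2)^{2^{N-1}}.
$$
With $\epsilon^2=4N2^{-N}$, we see that (\ref{T1}) fails with probability at most $2\cdot4^Ne^{-2N}\to0$.

Next fix $K$ and one of the at most $N^N$ partitions into groups of size at most $K$. The unit sphere of each group has a $1/(2N)$-net with at most $(5N)^{2^{K+1}}$ points. Let $s$ be the maximum of $|\langle\phi|\psi\rangle|$ over unit vectors that are products for this partition. Let $s'$ be the maximum over products of net points. Replacing the factors one at a time gives $s\le s'+s/2$, so $s\le2s'$.

For fixed $\phi$ and $x\le 1$ we have $\Pr(|\langle\phi|\psi\rangle|^2>x)=(1-x)^{2^N-1}\le e^{-2^{N-1}x}$, and for $x>1$ the probability is zero. Take $x=N^22^{K-N}/4$. Then (\ref{T2}) fails with probability at most
$$
\sum_{K=1}^N\exp\Big[N\ln N+2^K\big(2N\ln5N-N^2/8\big)\Big],
$$
which tends to zero. \qed\\[2mm]

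Fix a typical $\psi$ and let $\varrho=\Lambda^{\otimes N}(\ket\psi\bra\psi)$. Then $\varrho=\sum_Ep(E)\,E\ket\psi\bra\psi E$, where $p$ is the product distribution with one-atom probabilities $F,Fu,Fu,Fv$. For any state $\rho$ put
$$
q_\rho(E)=\bra\psi E\rho E\ket\psi .
$$
Since $q_\varrho(E)=\sum_{E'}p(E')|\bra\psi EE'\ket\psi|^2$, (\ref{T1}) gives
\begin{equation}
p(E)\le q_\varrho(E)\le p(E)+4N2^{-N}.
\label{qp}
\end{equation}

\noindent\textit{Proof of (c).} By (\ref{qp}) and (\ref{T2}), $F^N\le\bra\psi\varrho\ket\psi\le N^22^{d(\varrho)-N}$. Take logarithms. \qed\\[2mm]

For (d) the fidelity alone is not enough. We use a witness built from the projectors $E\ket\psi\bra\psi E$; witnesses of this general form are known for graph states \cite{JMG}. Ours compares errors containing only $Z$ with errors containing one additional $X$ or $Y$. Write $Z_S=\prod_{i\in S}Z_i$. For integers $\ell,m\ge0$ define the nonnegative linear functionals
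\begin{align}
V_0(\rho)&=\sum_{|S|\le\ell}q_\rho(Z_S),\\
V_1(\rho)&=\sum_{|S|\le\ell+m}\Big[2|S|\,q_\rho(Z_S)+\sum_{i\notin S}\big(q_\rho(X_iZ_S)+q_\rho(Y_iZ_S)\big)\Big].
\end{align}

\begin{lemma}\label{wit}
Suppose that the pure state $\phi=\phi_G\otimes\phi_{G^c}$ is a product between a group $G$ and its complement, with $|G|\le m$. Then $|G|\,V_0(\phi)\le V_1(\phi)$.
\end{lemma}

\noindent\textit{Proof.} Fix $S'\subset G^c$ and $i\in G$. Let $\chi=\bra{\phi_{G^c}}Z_{S'}\ket\psi$, a vector in the space of $G$. Expand
$$
\phi_G=\sum_x\phi_x\otimes\ket x,\qquad \chi=\sum_x\chi_x\otimes\ket x,
$$
where $x$ runs over the standard basis of $G\setminus\{i\}$, and $\phi_x,\chi_x$ are vectors of atom $i$. For $\sigma\in\{\I,X,Y,Z\}$, Parseval's identity gives
$$
\sum_{R\subset G\setminus\{i\}}q_\phi(\sigma_iZ_{R\cup S'})=2^{|G|-1}\sum_x|\bra{\phi_x}\sigma\ket{\chi_x}|^2 .
$$
For vectors $a,b\in\mathbb C^2$ we have $\sum_\sigma|\bra a\sigma\ket b|^2=2\|a\|^2\|b\|^2\ge2|\langle a|b\rangle|^2$. Hence the sum displayed above for $\sigma=\I$ is at most the total of the sums for $\sigma=X,Y,Z$. Adding the sum for $\sigma=Z$ to both sides, we obtain
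$$
\sum_{R\subset G}q_\phi(Z_{R\cup S'})\le
2\sum_{i\in R\subset G}q_\phi(Z_{R\cup S'})
+\sum_{R\subset G\setminus\{i\}}\big[q_\phi(X_iZ_{R\cup S'})+q_\phi(Y_iZ_{R\cup S'})\big].
$$
Now sum over $i\in G$ and over $S'\subset G^c$ with $|S'|\le\ell$. The left side is at least $|G|\,V_0(\phi)$. The right side is at most $V_1(\phi)$, because $|R\cup S'|\le\ell+m$. \qed\\[2mm]

\noindent\textit{Proof of (d).} Choose $\ell=\lfloor N/200\rfloor$ and $m=\lfloor0.22N\rfloor$, and put $C_j=\sum_{i\le j}\binom Ni$. Let $d(\varrho)=N-n$. Decompose $\varrho$ into pure states $\phi$, each a product over groups of at most $N-n$ atoms. There are two cases.

If the largest group of $\phi$ has at least $N-m$ atoms, its complement $G$ satisfies $n\le|G|\le m$. Lemma~\ref{wit} then gives $nV_0(\phi)\le V_1(\phi)$.

Otherwise every $E\phi$ has depth at most $N-m$. Then (\ref{T2}) gives $V_0(\phi)\le N^22^{-m}C_\ell$.

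Averaging over the decomposition, we find
\begin{equation}
nV_0(\varrho)\le V_1(\varrho)+N^32^{-m}C_\ell .
\label{key}
\end{equation}

We estimate both sides with (\ref{qp}). Put $g=F(1+v)$. Then $p(Z_S)/g^N$ is the law of a random set that contains each atom independently with probability $v/(1+v)\le1/256$. Hoeffding's inequality gives
\begin{equation}
V_0(\varrho)\ge g^N(1-\epsilon_N),\qquad \epsilon_N=\exp\Big[-2N\Big(\frac1{200}-\frac1{256}\Big)^2\Big].
\end{equation}
In $V_1$, the coefficients belonging to each set $S$ add up to $2N$. Extending the sum of the terms $p(E)$ to all sets $S$, we get
\begin{equation}
V_1(\varrho)\le2NF(u+v)\,g^{N-1}+8N^22^{-N}C_{\ell+m}.
\end{equation}
The first term equals $N(1-f)g^N$. Insert these estimates in (\ref{key}), divide by $g^N$, and use $n\le N$:
\begin{equation}
n\le N(1-f)+N\epsilon_N+8N^2\,2^{-N}C_{\ell+m}\,g^{-N}+N^3\,2^{-m}C_\ell\,g^{-N}.
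\label{final}
\end{equation}

For $j\le N/2$ we have $C_j\le2^{Nh(j/N)}$, where $h$ is the binary entropy. Also
$$
h(0.005)<0.046,\qquad h(0.225)<0.77,\qquad \log_2(1/g)\le\log_2(9/8)<0.17 .
$$
So the last two terms of (\ref{final}) are at most $8N^22^{-0.06N}$ and $2N^32^{-0.004N}$. All three error terms are exponentially small, uniformly in $u$ and $v$. This proves (d). Typicality does not depend on $\Lambda$, so the last assertion of Theorem~\ref{depth} follows too. \qed

\section{Times of disentanglement}

We return to the thermal parameters (\ref{thermal}). For $1\le k\le N-1$ define
\begin{equation}
\tau_{N,k}=\inf\{\tau:\ d_N\le N-k\},
\end{equation}
and let $t_{N,k}$ be the corresponding physical time, given by (\ref{tau}). Then $t_{N,1}$ is the longest lifetime of genuine $N$-atom entanglement. The time $t_{N,N-1}$ is the supremum, over all initial states, of the time of disentanglement in the sense of Ref.~\cite{JJ}.\\[3mm]
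\textbf{1.} Loss of genuine entanglement.

\begin{theorem}
For every fixed $k\ge1$ and fixed rates $\Gu,\Gd>0$,
\begin{equation}
t_{N,k}=\frac{k}{N\sqrt{\Gu\Gd}}+O(N^{-2}).
\end{equation}
\end{theorem}

\noindent\textit{Proof.} By Theorem~\ref{depth}(a), $d_N\le N-k$ as soon as $Nr\ge k$. Conversely, let $N\ge N_0$. If $\tau\le1/8$ and $d_N\le N-k$, then (\ref{law}) gives $N(1-f)\ge k-e^{-\alpha N}$. Both $r$ and $1-f$ are increasing in $\tau$ and equal $\tau+O(\tau^2)$. Hence $\tau_{N,k}=k/N+O(N^{-2})$. Finally, (\ref{tau}) gives $\tau=\sqrt{\Gu\Gd}\,t+O(t^3)$. \qed\\[2mm]

The GHZ state is not optimal. At infinite temperature it stays diagonal in the GHZ basis, so it is genuinely entangled exactly when its largest weight exceeds $1/2$ \cite{GS}. At $\Gamma t=s/N$ its fidelity tends to $e^{-s}$, and all other weights tend to zero. Its lifetime is therefore asymptotic to $(\ln2)/(N\Gamma)$, while the optimum is $1/(N\Gamma)$.\\[3mm]
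\textbf{2.} Loss of all entanglement.

\begin{theorem}\label{full}
Let $N\ge2$, and let $\Lambda$ be as in Theorem~\ref{depth}. If $F\le N/(2N-1)$, every output of $\Lambda^{\otimes N}$ is fully separable. If $(2F)^{\lfloor N/2\rfloor}>1+\sqrt3$, some output is entangled. For thermal noise, consequently,
\begin{equation}
\frac1{2(2-\sqrt2)}-o(1)\le N\,(\tau_{\EB}-\tau_{N,N-1})\le\frac{2\ln(1+\sqrt3)}{2-\sqrt2}+o(1).
\label{gap}
\end{equation}
\end{theorem}

The two constants in (\ref{gap}) are about $0.85$ and $3.43$.\\[2mm]
\textit{Proof.} The condition $F\le N/(2N-1)$ is the same as $N(1-r)\le1$. So the first claim follows from Theorem~\ref{depth}(a).

For the second claim, divide the atoms into two groups of sizes $N_1,N_2\ge\lfloor N/2\rfloor$, and put $\Delta_j=2^{N_j}$. The entanglement fidelity of $\Lambda^{\otimes N_j}$ is $F^{N_j}$. The twirling formula \cite{HHH} therefore states that
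$$
\int U^\dagger\Lambda^{\otimes N_j}(U\rho U^\dagger)\,U\,dU=\lambda_j\rho+(1-\lambda_j)\frac{(\tr\rho)\I}{\Delta_j},
\qquad \lambda_j=\frac{\Delta_j^2F^{N_j}-1}{\Delta_j^2-1},
$$
where $dU$ is the Haar measure. This is a positive multiple of $x_j\rho+(\tr\rho)\I$, with
$$
x_j=\frac{\Delta_jF^{N_j}-\Delta_j^{-1}}{1-F^{N_j}}\ge\Delta_jF^{N_j}=(2F)^{N_j}>1+\sqrt3 .
$$
The first inequality holds because $\Delta_jF^{N_j}\ge1$.

The rest is the known test for two depolarized systems \cite{FZ,LH}. Choose a two-dimensional subspace in each group, and a Bell projector $\Phi$ on their product. Suppose that every output were separable between the groups. Apply $U_1\otimes U_2$ to $\Phi$, then the noise, then $U_1^\dagger\otimes U_2^\dagger$. Average over $U_1$ and $U_2$, and compress to the two subspaces. The result would be separable. It is proportional to
$$
x_1x_2\,\Phi+\Big(\frac{x_1+x_2}2+1\Big)\I_4 .
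$$
The partial transpose of this operator has the eigenvalue $\frac12\big[3-(x_1-1)(x_2-1)\big]<0$. This contradicts separability \cite{Peres}.

Thus, at $\tau=\tau_{N,N-1}$,
$$
\ln\frac{2N}{2N-1}\le\ln(2F)\le\frac{\ln(1+\sqrt3)}{\lfloor N/2\rfloor}.
$$
The function $\ln(2F)$ is decreasing in $\tau$. It vanishes at $\tau_{\EB}$, where its derivative is $-(2-\sqrt2)$. This gives (\ref{gap}). \qed\\[3mm]
\textbf{3.} Depolarizing noise.\\[2mm]
The channel $\rho\mapsto\lambda\rho+(1-\lambda)(\tr\rho)\I/2$ has the form (\ref{Lam}) with $u=v=(1-\lambda)/(1+3\lambda)$. Theorem~\ref{depth} gives
\begin{equation}
d_N=N\,\frac{3\lambda-1}{1+\lambda}+O(1),\qquad 0.99\le\lambda\le1,
\end{equation}
and the upper bound holds for all $\lambda\ge3/5$. By Theorem~\ref{full}, the largest $\lambda$ at which all $N$-qubit outputs are fully separable is $\frac13+\Theta(1/N)$. For $N=3,4$ the sufficient conditions for full separability in Ref.~\cite{FMZ} are somewhat better than ours. What Theorem~\ref{full} adds is the sharp order in $N$.\\[3mm]

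The optimal disentanglement of many atoms thus proceeds in three stages. Genuine $N$-atom entanglement is lost at $\tau\simeq1/N$. The depth then stays proportional to $N$, and it follows the law (\ref{law}) at least up to $\tau=1/8$. The last entanglement disappears at a distance of order $1/N$ from $\tau_{\EB}$. Two quantities are bounded here but not determined: the limit of $d_N/N$ for $1/8<\tau<\tau_{\EB}$, and the constant in (\ref{gap}).

\end{document}
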